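# Covariance of the generalized holonomies: A classification

Claude

*Autonomous unpublished manuscript*

**Abstract**

The holonomies of generalized loops are known, by example, to violate gauge covariance. We determine exactly when this happens for $SU(2)$ and generalized loops of bounded support in $\mathbb R^3$. A generalized holonomy is covariant if and only if its series converges for *every* smooth connection. This holds if and only if the generalized loop is a limit of ordinary loops whose holonomies converge uniformly on bounded sets of complex connections. All such generalized loops are constructed. Any finite number of entries of an arbitrary generalized loop can be matched by a covariant one; in particular, covariant smoothened loops exist. Finally, no redefinition can repair the full extended loop group. For no connection with non-Abelian holonomy group do the holonomies extend to a unitary representation of it, or the Wilson loops to a real solution of the Mandelstam identities.

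## I. Introduction

An $SU(N)$ connection can be recovered, up to gauge, from its Wilson loops [1]. This fact underlies the loop representations of Yang-Mills theory and of general relativity [2]. A loop smears the connection in only one dimension, however, and the resulting operators need regularization. The *extended loop group* of Di Bartolo, Gambini and Griego [3] offers a way to smear in all three. Its elements are sequences of distributions which obey the same identities as the coefficients of a path-ordered exponential. (Tavares [4] gave a formulation in terms of Chen's iterated integrals.) Each element has a generalized holonomy, defined as a power series in the connection.

Schilling [5] observed that the formal proof of covariance of this series discards a remainder. He gave two examples in which covariance fails for $SU(2)$: a real power of a circle and a smoothened circle. He then asked which generalized loops do have covariant holonomies. Following a suggestion of Gambini and Pullin, he also asked whether the holonomy, or at least the Wilson loop, could be extended in some other way.

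Later work has supplied partial answers. Di Bartolo, Gambini, Griego and Pullin [6] found special families, built from linear combinations of ordinary loops, which avoid the difficulty. Di Bartolo [7] isolated a gauge-invariant sector of wave functions depending on finitely many entries. The closest work is that of Gambini, Pullin and Skirzewski [8]. They give sufficient conditions for covariance, in terms of polygonal-type approximations. They also assign covariant values to real powers and smearings of loops by continuing the logarithm of the holonomy to its principal branch. We know of no earlier necessary and sufficient condition, beyond the vanishing of the remainder itself.

Here both questions are answered. The main result is that *a generalized holonomy is covariant precisely when it converges for all smooth connections, and precisely when the generalized loop is a limit of ordinary loops together with their holonomies*. The covariant generalized loops form the largest group containing the ordinary loops on which the Wilson loops are observables. This group is dense in the extended loop group, and it contains smoothened loops with any prescribed first entry, including the one used in [5]. The second question has a negative answer: *every finite-dimensional unitary representation of the extended loop group, continuous or not, is Abelian*.

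Section II fixes the notation. In Sec. III we state the classification and prove that covariance is equivalent to convergence. In Sec. IV we construct the covariant generalized loops, approximate them by polygons, and return to the two examples of [5]. Other definitions of the holonomy are excluded in Sec. V. Section VI treats other groups and manifolds.

## II. Generalized loops

Until Sec. VI the manifold is $\mathbb R^3$ and the base point $p$ is the origin. Let $\Omega$ be the space of smooth real one-forms, with the topology of uniform convergence of all derivatives on compact sets. It is a Fréchet space whose bounded sets have compact closure.

Let $\mathcal E$ consist of the sequences $E=(E_0,E_1,\dots)$ in which $E_0$ is a real number and $E_n$ is a real distributional $n$-point vector density. We assume, as holds for ordinary loops, that the support is bounded: there is a closed ball $B$ about $p$, depending on $E$, such that each $E_n$ is supported in $B^n$. By the kernel theorem we may regard $E_n$ as a continuous multilinear form $E_n(\omega_1,\dots,\omega_n)$ on $\Omega$. The product is

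$$(E\times E')_n=\sum_{k=0}^nE_k\otimes E'_{n-k},$$

with identity $\mathrm I=(1,0,\dots)$.

Denote by $\mathcal Y$ the set of $X\in\mathcal E$ with $X_0=1$ which obey the *algebraic relation*

$$\sum_\sigma X_n(\omega_{\sigma(1)},\dots,\omega_{\sigma(n)})=X_k(\omega_1,\dots,\omega_k)\,X_{n-k}(\omega_{k+1},\dots,\omega_n).\tag{2.1}$$

The sum runs over all interleavings of the lists $(1,\dots,k)$ and $(k+1,\dots,n)$. The extended loop group $\mathcal X_p$ consists of the elements of $\mathcal Y$ which also obey the *differential relation*

$$X_n(\dots,\omega_{k-1},df,\omega_{k+1},\dots)=X_{n-1}(\dots,\omega_{k-1},f\omega_{k+1},\dots)-X_{n-1}(\dots,f\omega_{k-1},\omega_{k+1},\dots).\tag{2.2}$$

When the form that $f$ should multiply is absent, $f$ becomes an overall factor $f(p)$. The iterated integrals along an ordinary loop $\gamma$ give an element $X_\gamma\in\mathcal X_p$.

We use the following facts from [3] and from Ree's theorem [9]. Call $F\in\mathcal E$ a *Lie element* if $F_0=0$ and the left side of Eq. (2.1) vanishes for $F$ whenever $0<k<n$. The Lie elements are closed under commutators, and $\exp$ maps them bijectively onto $\mathcal Y$. Both $\mathcal Y$ and $\mathcal X_p$ are groups, closed under the real powers $X^t=\exp(t\ln X)$. If $F$ is a Lie element and $\phi_1,\dots,\phi_m\in\Omega$, then

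$$\sum_{i_1,\dots,i_n}F_n(\phi_{i_1},\dots,\phi_{i_n})\,a_{i_1}\cdots a_{i_n}\tag{2.3}$$

is a real Lie polynomial in the non-commuting variables $a_i$.

For a matrix-valued one-form $A$, the generalized holonomy is the series

$$U_A[E]=\sum_{n=0}^\infty U^{(n)}_A[E],\qquad U^{(n)}_A[E]=E_n(A,\dots,A),\tag{2.4}$$

the matrices being multiplied in the order of the arguments. As a formal series it is multiplicative in $E$. We abbreviate $U_A[X_\gamma]$ to $U_A[\gamma]$. Gauge transformations act by $A^g=g^{-1}Ag+g^{-1}dg$.

Let $\mathfrak g$ be a real Lie algebra of matrices. We say that $E$ is *$\mathfrak g$-convergent* if the series (2.4) converges for every smooth $\mathfrak g$-valued $A$. A *complex* connection takes values in $\mathfrak g+i\mathfrak g$. Matrices carry the operator norm. For $su(2)$ we use a basis with $T_a^2=-1$ and $T_1T_2=T_3=-T_2T_1$.

It is useful to test identities on *triangular* connections, whose values are real strictly upper triangular matrices of any size. For these the series terminates. With $e_{ij}$ the matrix units, we have three tests.

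(T1) *The triangular holonomies determine $E$.* For $A=\sum_{i=1}^n\omega_ie_{i,i+1}$, the upper right entry of $U_A[E]$ is $E_n(\omega_1,\dots,\omega_n)$.

(T2) *Equation (2.1) holds if and only if $U_{A\otimes1+1\otimes A'}=U_A\otimes U_{A'}$ for all triangular $A,A'$.* Expansion of the left side produces the sum over interleavings. For the converse, take $A$ and $A'$ as in (T1) and read off the upper right entry.

(T3) *Equation (2.2) holds if $U_{A^g}=g(p)^{-1}U_Ag(p)$ for all triangular $A$ and all $g=e^{t\Lambda}$ with $\Lambda$ strictly upper triangular.* Take $A=\sum_{i\ne k}\omega_ie_{i,i+1}$ and $\Lambda=fe_{k,k+1}$. At $t=0$ the derivative of $A^g$ is

$$df\,e_{k,k+1}+f\omega_{k-1}e_{k-1,k+1}-f\omega_{k+1}e_{k,k+2},$$

where terms with an index out of range are omitted. The derivative of the holonomy is $[U_A,\Lambda(p)]$. The upper right entry of this equality is Eq. (2.2).

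## III. The generalized holonomies

We must first say what covariance means for a series which may diverge. The existence of an observable cannot depend on the gauge. We therefore call $X\in\mathcal X_p$ *covariant* if, whenever the series (2.4) converges for an $SU(2)$ connection $A$, it also converges for every small gauge transform $A^g$, with

$$U_{A^g}[X]=g(p)^{-1}U_A[X]\,g(p).\tag{3.1}$$

*Invariance of the Wilson loop* is defined in the same way, using the series $\sum_n\operatorname{tr}U_A^{(n)}[X]$. Neither definition presupposes convergence at any particular non-zero connection. On $\mathbb R^3$ every $SU(2)$ gauge transformation is small, that is, joined to the identity by a smooth family.

The classification is the following. *For $X\in\mathcal X_p$, these four conditions are equivalent:*

(a) *$X$ is covariant.*

(b) *The Wilson loop of $X\times X_\gamma$ is invariant for every ordinary loop $\gamma$.*

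(c) *$X$ is $su(2)$-convergent.*

(d) *There are polygonal loops $\gamma_j$ such that every entry of $X_{\gamma_j}$ tends to the corresponding entry of $X$, and $U_A[\gamma_j]$ converges uniformly on bounded sets of $sl(2,\mathbb C)$ connections.*

In (d), convergence of entries is meant on each fixed list of one-forms. This section deals with the first three conditions. The fourth is treated in Sec. IV.2.

### III.1. Uniformity of convergence

We need an estimate of a type familiar in infinite-dimensional complex analysis (see, e.g., [10]), and we give a direct proof.

*Let $P_n(A)$ be $U_A^{(n)}[E]$ or its trace. If $\sum_nP_n(A)$ converges for all $\mathfrak g$-valued $A$, then every complex connection has a neighborhood on which $\|P_n\|\le c\,2^{-n}$ for some constant $c$.*

Consider first matrix polynomials $q_n(z)$ of degree at most $n$. Suppose that $\rho^nq_n(z)$ is bounded in $n$ for each $\rho>0$ and each $z\in[-1,1]$. We claim that it is then bounded uniformly on the disc $|z|\le1$.

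For fixed $\rho$, the closed sets $\{z\in[-1,1]:\sup_n\rho^n\|q_n(z)\|\le m\}$ increase with $m$ and exhaust the interval. One of them therefore has measure at least one. For each $n\ge1$ it contains points $z_0,\dots,z_n$ with $|z_k-z_l|\ge|k-l|/n$. Lagrange interpolation at these points gives, for $|z|\le1$,

$$\|q_n(z)\|\le m\rho^{-n}\sum_{k=0}^n\frac{(2n)^n}{k!\,(n-k)!}\le m\left(\frac{4e}{\rho}\right)^n .$$

Since $\rho$ is arbitrary, the claim follows.

By hypothesis, $\rho^nP_n(A)=P_n(\rho A)$ is bounded for $\mathfrak g$-valued $A$. Apply the claim to $P_n(A_1+zA_2)$ and set $z=i$. This shows that $\rho^nP_n(A)$ is bounded for complex $A$ as well.

Now fix a complex $A_0$. Applying the claim again, we see that the closed sets

$$\{C:\ \|P_n(A_0+zC)\|\le m2^{-n}\ \text{ for all }n\text{ and all }|z|\le1\}$$

cover the space of complex connections. By Baire's theorem one of them contains a set $C_0+V$, where $V$ is a neighborhood of zero with $zV\subset V$ for $|z|\le1$. Write

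$$P_n(A_0+zC)=\sum_kz^kQ_{nk}(C),$$

with $Q_{nk}$ homogeneous of degree $k$. Cauchy's estimate gives $\|Q_{nk}\|\le m2^{-n}$ on $C_0+V$. But $Q_{nk}(C)$ is the coefficient of $w^k$ in $Q_{nk}(C_0+wC)$, so a second use of Cauchy's estimate gives the same bound on $V$. Summing over $k$, we find $\|P_n\|\le2m\,2^{-n}$ on $A_0+\frac12V$, as required.

In particular, the series converges absolutely and uniformly on compact sets of complex connections. Its sum is continuous, and is entire on every finite-dimensional subspace.

### III.2. Convergence implies covariance

*If $X\in\mathcal X_p$ is $\mathfrak g$-convergent, then Eq. (3.1) holds for all $\mathfrak g$-valued connections and all small gauge transformations of the corresponding group.*

Let $g_t$ be a smooth family with $g_0=1$ and $g_1=g$. Put $A_t=A^{g_t}$ and $\Lambda_t=g_t^{-1}\partial_tg_t$, so that $\partial_tA_t=d\Lambda_t+[A_t,\Lambda_t]$. As in [5], Eq. (2.2) gives

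$$\frac{d}{dt}\sum_{n=0}^NU^{(n)}_{A_t}[X]=\Big[\sum_{n=0}^{N-1}U^{(n)}_{A_t}[X],\,\Lambda_t(p)\Big]+\frac{d}{dz}\Big|_{z=0}U^{(N)}_{A_t+z[A_t,\Lambda_t]}[X].\tag{3.2}$$

The last term is Schilling's remainder. The connections $A_t+z[A_t,\Lambda_t]$ with $0\le t\le1$ and $|z|\le1$ form a compact set. By Sec. III.1 and Cauchy's estimate, the remainder is $O(2^{-N})$ uniformly in $t$.

Hence $\partial_tU_{A_t}[X]=[U_{A_t}[X],\Lambda_t(p)]$, which says that $g_t(p)U_{A_t}[X]g_t(p)^{-1}$ is constant. Thus (c) implies (a). By absolute convergence, (c) passes from $X$ to $X\times X_\gamma$, so (c) also implies (b).

### III.3. Covariance implies convergence

The converse rests on a geometric fact, suggested by the universal connections of Narasimhan and Ramanan [11]: *every $SU(2)$ connection is a convex combination of finitely many pure gauges.*

For real functions $f$ and $\theta$, let $g_\pm=e^{\pm fT_1}e^{\pm\theta T_2}$. Then

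$$g_\pm^{-1}dg_\pm=(\pm\cos2\theta\;T_1+\sin2\theta\;T_3)\,df\pm T_2\,d\theta .$$

If $y$ is a smooth function with $|y|<1$, the choice $\theta=\frac12\arcsin y$ gives

$$y\,df\;T_3=\tfrac12\left(g_+^{-1}dg_++g_-^{-1}dg_-\right).\tag{3.3}$$

The same holds for $T_1$ and $T_2$ by cyclic permutation, and each $df\,T_c$ is itself a pure gauge.

In the bounded coordinates $y^a=\tanh x^a$, any one-form can be written

$$u_a\,dy^a=d(u_ay^a)-y^a\,du_a.$$

Any connection is therefore a sum of twelve terms of the form $df\,T_c$ or $y\,df\,T_c$. Multiplying each $f$ by twelve turns the sum into an average, and Eq. (3.3) proves the assertion.

Now let $X$ be covariant, and let $D$ be the set of connections at which its series converges. This set contains $0$ and is gauge invariant. Since the terms of the series are homogeneous, $A\in D$ implies $sA\in D$ for $0\le s\le1$. Gauge transformations are affine maps, so for $A\in D$ we have

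$$sA+(1-s)\,g^{-1}dg=\big(s\,A^{g^{-1}}\big)^g\in D .$$

By induction, $D$ contains every convex combination of pure gauges. It is therefore the whole space, and (a) implies (c).

The same argument applies to the traced series. Hence *an invariant Wilson loop converges for every connection*.

### III.4. The Wilson loops

Assume (b), and fix a connection $A_0$. Consider the family

$$A=zA_0+\sum_{a<b}\beta_{ab}\,x^adx^b,\qquad (z,\beta)\in\mathbb C\times sl(2,\mathbb C)^3=\mathbb C^{10}.$$

Let $u$ be $U_A[X]$, regarded as a formal power series on $\mathbb C^{10}$. By Secs. III.3 and III.1, $\operatorname{tr}(u\,U_A[\gamma])$ is the Taylor series of an entire function for every $\gamma$.

Given four loops, let $\Delta$ be the determinant of the linear map $Z\mapsto(\operatorname{tr}ZU_A[\gamma_i])_{i=1}^4$ on $2\times2$ matrices. It is entire, and it is non-zero exactly where the four holonomies are linearly independent. Cramer's rule gives $\Delta u=N$ with $N$ entire. For any other four loops we then have $\Delta N'=\Delta'N$. The quotients $N/\Delta$ thus define a single holomorphic function $v$ wherever the holonomies of $A$ span the full matrix algebra.

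At any remaining point, Burnside's theorem shows that the holonomies have a common eigenline. Taking small squares at $p$, we see that the three curvature components $F_{ab}(p)$ preserve this line. The triples in $sl(2,\mathbb C)$ with a common eigenline form an algebraic set of dimension at most $1+3\cdot2=7$. Since $F_{ab}(p)$ is $\beta_{ab}$ plus a polynomial in $z$, the remaining points lie in an algebraic subset of $\mathbb C^{10}$ of dimension at most eight.

A holomorphic function extends across an analytic set of codimension at least two, so $v$ is entire. Choose the loops so that $\Delta\not\equiv0$. The formal identity $\Delta(u-v)=0$ shows that $u$ is the Taylor series of $v$. Setting $z=1$ and $\beta=0$, we find that $U_{A_0}[X]$ converges. Thus (b) implies (c).

## IV. Construction of the covariant generalized loops

Convergent elements of $\mathcal Y$ are easy to produce: one exponentiates a Lie element with finitely many non-zero entries. The difficulty is the differential relation, which ties each entry to the next. In [3] this relation is solved in terms of freely specified transverse parts. We follow the same idea using the radial (Fock-Schwinger) gauge. The passage to this gauge is an entire function of the connection, and so it will preserve convergence.

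### IV.1. The radial gauge

Let $h_A(x)$ be the parallel transport along the segment from $p$ to $x$, and put

$$R(A)=A^{h_A^{-1}}=(h_AA-dh_A)\,h_A^{-1}.\tag{4.1}$$

Then $x^aR(A)_a=0$, and $R(A)=A$ whenever $x^aA_a=0$. The usual properties of parallel transport give

$$R(A^g)=g(p)^{-1}R(A)\,g(p),\qquad R(A\otimes1+1\otimes A')=R(A)\otimes1+1\otimes R(A').\tag{4.2}$$

Inserting the iterated-integral expansions of $h_A$ and $h_A^{-1}$, we obtain

$$R(A)=\sum_{n\ge1}R_n(A,\dots,A),$$

with continuous multilinear maps $R_n:\Omega^n\to\Omega$. The form $R_1(\omega)$ differs from $\omega$ by an exact form. If one argument of $R_n$ vanishes on an open ball about $p$, then so does its value.

On a ball, the derivatives of a fixed order of the $n$th iterated integral are bounded by $c^n/n!$, uniformly for $A$ in a bounded set. Hence $R$ takes bounded sets to bounded sets, and $z\mapsto R(zA)$ is entire.

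If $X\in\mathcal X_p$ is $\mathfrak g$-convergent, then for every complex connection

$$U_{R(A)}[X]=U_A[X].\tag{4.3}$$

Indeed, $X$ is $(\mathfrak g+i\mathfrak g)$-convergent by Sec. III.1, and Sec. III.2 applies to the family $g_t(x)=h_A(tx)^{-1}$.

For $E\in\mathcal E$, define $\widehat E\in\mathcal E$ by $\widehat E_0=E_0$ and

$$\widehat E_n=\sum_{m=1}^n\ \sum_{\substack{n_1+\cdots+n_m=n\\ n_i\ge1}}E_m\circ(R_{n_1}\otimes\cdots\otimes R_{n_m}).\tag{4.4}$$

For triangular connections this says that $U_A[\widehat E]=U_{R(A)}[E]$. By (T1), the linear map $E\mapsto\widehat E$ is multiplicative. Since $\widehat E_n$ involves only entries of rank at most $n$, the map also commutes with $\exp$.

If $Y\in\mathcal Y$, then Eq. (4.2), together with (T2) and (T3), shows that $\widehat Y\in\mathcal X_p$. If $X\in\mathcal X_p$, then Eq. (4.3) for triangular connections shows that $\widehat X=X$. We have obtained a retraction of $\mathcal Y$ onto $\mathcal X_p$.

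Suppose that $Y$ is $\mathfrak g$-convergent. By Sec. III.1 the function $z\mapsto U_{R(zA)}[Y]$ is entire, and by Eq. (4.4) its Taylor coefficients are $U_A^{(n)}[\widehat Y]$. So $\widehat Y$ is $\mathfrak g$-convergent. Combining this with Sec. III, we conclude that *the covariant generalized loops are exactly the elements $\widehat Y$ for which $Y\in\mathcal Y$ is $su(2)$-convergent. Their holonomies are*

$$U_A[\widehat Y]=U_{R(A)}[Y].\tag{4.5}$$

No differential relation is imposed on $Y$, and we are free to truncate. Given any $X\in\mathcal X_p$ and any $N$, let $F$ be $\ln X$ with its entries above rank $N$ set to zero, and let $Y=\exp F$. Then $U_{zA}[Y^t]$ is the exponential of a polynomial in $z$, so $Y^t$ is convergent for every $\mathfrak g$. Moreover $\widehat Y$ agrees with $\widehat X=X$ through rank $N$.

Thus *every generalized loop agrees, through any prescribed rank, with one whose real powers all have convergent, covariant holonomies for every matrix gauge group.*

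The same entries can also be completed to a non-covariant loop. Let $J$ and $J'$ be the rank-one elements which evaluate the second and third components of a one-form at $(1,0,0)$. Add to $F$ the Lie element $\sum_{k>N}k!\,(\operatorname{ad}J)^{2k}J'$, and take

$$A=(x^1dx^2-x^2dx^1)\,T_1+(x^1dx^3-x^3dx^1)\,T_2 .$$

Since $R(zA)=zA$, the formal logarithm of $U_{zA}[\widehat Y]$ has the coefficient $k!\,(-4)^kT_2$ at order $z^{2k+1}$ for $k>N$. Its radius of convergence is zero, so (c) fails. Covariance can therefore never be decided from finitely many entries.

### IV.2. Approximation by ordinary loops

We now prove the following. *For every $X\in\mathcal X_p$ there is one sequence of polygonal loops $\gamma_j$ with this property: whenever $\mathfrak g$ consists of traceless matrices and $X$ is $\mathfrak g$-convergent, $U_A[\gamma_j]\to U_A[X]$ uniformly on bounded sets of complex connections.*

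The first step reaches commutators by small closed paths, as in Chow's theorem [12] and in the theory of rough paths. (For constant one-forms, everywhere convergent series obeying Eq. (2.1) were studied by Chevyrev and Lyons [13].)

Let $B$ be a ball supporting $X$, and $B'$ a larger open ball about $p$. Let $\mathcal B_j$ be the set of all connections with complex matrix values of size at most $j$ and with $C^2$ norm at most $j$ on $B'$. Consider the bounded functions which assign to each $A\in\mathcal B_j$ a matrix of the same size. They form a Banach algebra under the supremum norm.

Let $H$ be the closure, in the group of invertible elements of this algebra, of the holonomies of polygonal loops in $B'$. It is a closed subgroup. The formulas

$$e^{\xi+\eta}=\lim_n\big(e^{\xi/n}e^{\eta/n}\big)^n,\qquad e^{[\xi,\eta]}=\lim_n\big(e^{\xi/n}e^{\eta/n}e^{-\xi/n}e^{-\eta/n}\big)^{n^2}$$

show that $\mathfrak h=\{\xi: e^{t\xi}\in H\text{ for all real }t\}$ is a real Lie algebra.

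For $x\in B'$, let $\tau(x,v)$ be the triangle $p\to x\to x+v\to p$. Its holonomy is the transport of $R(A)$ along the middle side. Therefore

$$U_A[\tau(x,v)]=1+v^aR(A)_a(x)+O(|v|^2),$$

uniformly on $\mathcal B_j$. It follows that $U_A[\tau(x,v/n)]^n\to\exp(v^aR(A)_a(x))$ uniformly, so each $R(A)_a(x)$ belongs to $\mathfrak h$. Hence $H$ contains every finite product of exponentials of real Lie polynomials in such point values.

The second step approximates $U_A[X]$ by such products. Let $\delta$ be the derivation $(\delta E)_n=nE_n$, put $F=\ln X$, and set

$$L=X^{-1}\times\delta X=\sum_{k\ge0}\frac{(-\operatorname{ad}F)^k}{(k+1)!}\,\delta F .$$

This is a Lie element. As formal series in $z$,

$$\frac{d}{dz}U_{zA}[X]=U_{zA}[X]\,K(z,A),\qquad K(z,A)=\sum_{n\ge1}z^{n-1}U_A^{(n)}[L].\tag{4.6}$$

Let $\mathfrak g$ be as in the statement. By Eq. (2.3), $K$ is traceless. The entire function $U_{zA}[X]$ then has determinant one, so its inverse is entire, and so is $K(z,A)$. Thus $L$ is $\mathfrak g$-convergent. By Sec. III.1, the series for $K(t,A)$ converges uniformly for $0\le t\le1$ and $A$ in a compact set.

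Next we replace $A$ by finitely many of its values. Choose a smooth function $\chi$, compactly supported in $B'$ and equal to one near $B$. Let $\rho_j(x)=j^3\rho(jx)$ be a mollifier, and define

$$S_j\omega=\epsilon_j^3\sum_{y\in\epsilon_j\mathbb Z^3}\chi(y)\,\omega_a(y)\,\rho_j(x-y)\,dx^a .$$

This is a Riemann sum for $\rho_j*(\chi\omega)$. Take $\epsilon_j$ so small that, for all $\omega$, the error has $C^j$ norm at most $j^{-1}\|\chi\omega\|_{C^1}$. Then $S_jA\to\chi A$ uniformly on each bounded set of connections. As $A$ ranges over such a set, all the $S_jA$ and $\chi A$ lie in one compact set, on which $K$ is uniformly continuous. Consequently

$$K_j(t,A):=\sum_{n=1}^jt^{n-1}U^{(n)}_{S_jA}[L]\ \longrightarrow\ K(t,\chi A)=K(t,A),$$

uniformly for $0\le t\le1$ and bounded $A$. Now put

$$V_j(A)=e^{K_j(1/j,A)/j}\,e^{K_j(2/j,A)/j}\cdots e^{K_j(1,A)/j}.$$

This is the value at $z=1$ of the solution of Eq. (4.6), starting at the identity, when $K$ is replaced by a step function. The step functions tend uniformly to $K$. By Gronwall's inequality, $V_j(A)\to U_A[X]$ uniformly on bounded sets.

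By Eq. (2.3), each $K_j(t,A)$ is a real Lie polynomial in finitely many values $A_a(y)$, and this polynomial does not depend on $\mathfrak g$. The first step therefore supplies a polygon $\gamma_j$ with

$$\|U_A[\gamma_j]-V_j(R(A))\|<1/j\qquad\text{for all }A\in\mathcal B_j .$$

Every bounded set lies in $\mathcal B_j$ for large $j$, and $R$ preserves boundedness. Hence $U_A[\gamma_j]\to U_{R(A)}[X]$ uniformly on bounded sets. Equation (4.3) completes the proof.

Triangular connections always satisfy the hypothesis. By (T1), the entries of $X_{\gamma_j}$ therefore tend to those of $X$. Taking $\mathfrak g=su(2)$ as well, we see that (c) implies (d).

Conversely, assume (d) and fix $A$. Then $\|U_{zA}[\gamma_j]\|\le c$ for all $j$ and all $|z|\le2$. Cauchy's estimate gives $\|U^{(n)}_A[X_{\gamma_j}]\|\le c\,2^{-n}$, and the bound passes to $X$ in the limit. So (c) holds, and the limit of the holonomies is $U_A[X]$. This completes the classification.

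Condition (d) is preserved by products and inverses. The covariant generalized loops thus form a group, on which each real connection defines a homomorphism into $SU(2)$. By (b), this group contains every subgroup of $\mathcal X_p$ which includes the ordinary loops and has invariant Wilson loops.

### IV.3. Example 1

The first example of [5] concerned the powers of a circle. Let $\gamma$ be any loop which passes through some small ball exactly once, along a smooth embedded arc. Choose one-forms $\omega_1,\omega_2$ supported in the ball, whose supports the arc meets in succession, each with integral one along $\gamma$. For $A=\omega_1a+\omega_2b$ we have $U_A[\gamma]=e^ae^b$.

Take $a=ze_{12}$ and $b=ze_{21}$, with $z=2\sinh(w/2)$. The trace of the holonomy is $2+z^2=2\cosh w$. For small $w$, the Wilson loop of $X_\gamma^t$ is then $2\cosh tw$.

If this Wilson loop is invariant, Secs. III.3 and III.1 show that it is an entire function $\varphi(z)$. The identity $\varphi(2\sinh(w/2))=2\cosh tw$ then holds for all $w$. Comparing $w=0$ with $w=2\pi i$ gives $\cos2\pi t=1$. Thus $X_\gamma^t$ is covariant only for integral $t$.

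The principal-branch values assigned to these powers in [8] therefore cannot be sums of the series (2.4) for all connections. Nor can a multiplicative $SU(2)$-valued prescription for them be continuous in $A$. To see this, take $a=\pi T_1$ and $b\in su(2)$ small. The value $s(b)$ assigned to $X_\gamma^{1/2}$ obeys $s(b)^2=-e^b$, so it commutes with $b$. Continuity would make $s(0)$ central in $SU(2)$, contradicting $s(0)^2=-1$.

### IV.4. Example 2

Let $J^a$ be any smooth, divergence-free vector density of compact support. Regard it as a Lie element of rank one, and put $X_J=\widehat{\exp J}$. Since $J$ annihilates exact forms, the rank-one entry of $X_J$ is $J\circ R_1=J$. Thus $X_J$ is a smoothened loop in the sense of [5].

The radial gauge potential has a familiar expression in terms of the curvature. With it, Eq. (4.5) becomes

$$U_A[X_J]=\exp\left(\int d^3x\,J^b(x)\int_0^1ds\;s\,x^a\,\big(h_AF_{ab}h_A^{-1}\big)(sx)\right).\tag{4.7}$$

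This is the actual sum of the series (2.4) for every smooth connection, and it is covariant.

In particular, $J$ may be the smeared circle of the second example in [5]. The computation given there reduces the holonomy to $\exp J(A^g)$ on the ground that $A^g$ is Abelian on the support of $J$. That reduction is justified when $A^g$ is Abelian on the support of *all* the entries. It proves non-covariance when the higher entries are also confined to the solid torus. The higher entries of $X_J$ extend over the cone joining the torus to $p$. Whether a smoothened loop is covariant thus depends on the choice of its higher entries, and a covariant choice is always available.

## V. Non-existence of other generalized holonomies

One might still hope to keep the whole of $\mathcal X_p$ by abandoning the series (2.4). Any replacement should respect the composition of loops. This requirement alone is fatal, because *every homomorphism $\phi:\mathcal X_p\to U(m)$ has Abelian image.* No continuity is assumed.

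The proof adapts a method of Nikolov, Schneider and Thom [14], who used bounded products of commutators to restrict the Lie quotients of products of finite groups. The commutator identity that we need is standard for nilpotent groups ([15], Proposition 1.2.5). We derive the version for $\mathcal X_p$.

Write $(a,b)=aba^{-1}b^{-1}$, omitting the sign $\times$. Fix $a,b\in\mathcal X_p$. Let $\Gamma_1$ be the group they generate, and let $\Gamma_{n+1}=(\Gamma_n,\Gamma_1)$. The entries of ranks $1,\dots,n-1$ vanish on $\Gamma_n$. We claim that each $c\in\Gamma_2$ can be written

$$c=(x,a)(y,b),\qquad x,y\in\mathcal X_p .\tag{5.1}$$

Suppose that $x_n,y_n\in\Gamma_1$ solve this equation modulo $\Gamma_{n+1}$. For $n=1$ we may take $x_1=y_1=\mathrm I$. The commutator induces a bi-additive map

$$\Gamma_n/\Gamma_{n+1}\times\Gamma_1/\Gamma_2\to\Gamma_{n+1}/\Gamma_{n+2}$$

whose values generate the target. Modulo $\Gamma_{n+2}$, the error is therefore $(u,a)(v,b)$ for some $u,v\in\Gamma_n$. Now $(xu,a)=x(u,a)x^{-1}(x,a)$, and $\Gamma_{n+1}$ is central modulo $\Gamma_{n+2}$. Hence $x_{n+1}=x_nu$ and $y_{n+1}=y_nv$ solve the equation modulo $\Gamma_{n+2}$.

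Each entry of $x_n$ and $y_n$ is eventually constant, and all are supported in one ball. The limits belong to $\mathcal X_p$, since each defining relation involves only finitely many entries. They satisfy Eq. (5.1).

Suppose next that $\phi(a)$ and $\phi(b)$ are at distance less than $\frac14$ from the identity. The norm is invariant under unitary conjugation, so Eq. (5.1) gives

$$\|\phi(c)-1\|\le2\|\phi(a)-1\|+2\|\phi(b)-1\|<1\qquad\text{for all }c\in\Gamma_2 .$$

Every unitary matrix other than $1$ has a power at distance at least $\sqrt2$ from $1$. The group $\phi(\Gamma_2)$ is therefore trivial, and $\phi(a)$ commutes with $\phi(b)$.

The closure of the image of $\phi$ is a compact Lie group. We have shown that its elements near the identity commute, so its identity component is Abelian. Its group of components has some finite order $k$, and is a quotient of $\mathcal X_p$. Every element of $\mathcal X_p$ is a $k$th power, so this quotient is trivial. This proves the assertion.

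There remains the possibility, raised in [5], of a Wilson loop which is not given as the trace of a holonomy. Such a function should obey the $SU(2)$ Mandelstam identities

$$W(\mathrm I)=2,\qquad W(XY)=W(YX),\qquad W(X)W(Y)=W(XY)+W(XY^{-1}).\tag{5.2}$$

*If an $SU(2)$ connection $A$ has a non-Abelian holonomy group, no real function $W$ on $\mathcal X_p$ obeys Eq. (5.2) and equals $\operatorname{tr}U_A[\gamma]$ on ordinary loops.*

Suppose that $W$ exists, and extend it linearly to the abstract real group algebra of $\mathcal X_p$. The elements $a$ with $W(ba)=0$ for all $b$ form a two-sided ideal. Let $Q$ be the quotient algebra. The last identity in Eq. (5.2) says that $Y^{-1}=W(Y)-Y$ in $Q$. Insert this into $(XY)^{-1}=Y^{-1}X^{-1}$ and extend bilinearly. The result is

$$ab+ba=W(a)\,b+W(b)\,a+W(ab)-W(a)W(b)\qquad(a,b\in Q).\tag{5.3}$$

A non-Abelian subgroup of $SU(2)$ spans the quaternions over $\mathbb R$. There are thus real combinations $\mathbf i,\mathbf j$ of ordinary loops whose holonomies are $T_1,T_2$. They satisfy $W(\mathbf i)=W(\mathbf j)=W(\mathbf{ij})=0$ and $W(\mathbf i^2)=W(\mathbf j^2)=-2$. Equation (5.3) gives $\mathbf i^2=\mathbf j^2=-1$ and $\mathbf{ij}=-\mathbf{ji}$.

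Put $\mathbf k=\mathbf{ij}$. The elements $1,\mathbf i,\mathbf j,\mathbf k$ are orthogonal and non-null for the form $W(ab)$. If $u$ is orthogonal to all four, Eq. (5.3) shows that it anticommutes with $\mathbf i$, $\mathbf j$ and $\mathbf k$. Anticommuting with the first two, it also commutes with $\mathbf k$. Hence $u\mathbf k=0$, and $u=0$.

It follows that $Q$ is the algebra of quaternions, with $W=2\operatorname{Re}$. The relation $Y^{-1}=W(Y)-Y$ makes the image of each $Y\in\mathcal X_p$ a unit quaternion. We obtain a homomorphism $\mathcal X_p\to SU(2)$ whose image spans $Q$ and so is non-Abelian. This contradicts the first result of this section.

## VI. Generalizations and conclusions

The gauge group entered the equivalence of (a), (c) and (d) only through Eq. (3.3) and tracelessness. A compact semisimple Lie algebra is spanned by its $su(2)$ subalgebras. These three conditions are therefore equivalent for every compact connected semisimple matrix group, with its Lie algebra and complexification in place of $su(2)$ and $sl(2,\mathbb C)$. By Secs. III.1 and III.2, a generalized loop which is covariant for $SU(2)$ is also covariant for $SL(2,\mathbb C)$, the case of the complex Ashtekar connection.

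The equivalence of (a) and (c) holds on any connected manifold, with no restriction on the support of $X$, if connections and homotopies of gauge transformations are taken to have compact support. In Secs. III.1 and III.2 one works in the Fréchet space of connections supported in a fixed compact set. In Sec. III.3 a partition of unity expresses any one-form as a finite sum of terms $u\,dy=d(uy)-y\,du$, with $u$ and $y$ compactly supported and $|y|<1$. The rest of the argument is unchanged. Section V used nothing about the manifold and holds in the same generality.

Condition (d), on the other hand, depends on the topology. Remove two parallel lines from $\mathbb R^3$, and let $\alpha,\beta$ be free generators of the fundamental group. Put $a=\ln X_\alpha$, $b=\ln X_\beta$ and

$$F=S(\operatorname{ad}a)\,S(\operatorname{ad}b)\,[a,b],\qquad S(z)=\frac{\sinh(z/2)}{z/2}.$$

If $\xi\in su(2)$ has $\xi^2=-\theta^2$, then $e^\xi=\cos\theta+\xi\sin\theta/\theta$, while $S(\operatorname{ad}\xi)$ multiplies vectors orthogonal to $\xi$ by $\sin\theta/\theta$. It follows that $U_{zA}[F]$ is the Taylor series of the entire function $[U_{zA}[\alpha],U_{zA}[\beta]]$. The generalized loop $\exp(tF)$ is thus convergent, and hence covariant.

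Now take a flat connection with holonomies $T_1$ and $T_2$ around $\alpha$ and $\beta$. The holonomy of $\exp(tF)$ is $e^{2tT_3}$, whereas all ordinary holonomies lie in a group of order eight. For generic $t$, then, (d) fails. We have not determined whether (c) implies (d) on other simply connected manifolds, such as $S^3$.

For the loop representation, these results identify the group that should be used. The full extended loop group carries no non-Abelian unitary holonomy under any definition. On $\mathbb R^3$, its covariant subgroup carries convergent $SU(2)$-valued holonomies and contains the smoothened loops (4.7) with all their real powers. By Sec. IV.1, a function on $\mathcal X_p$ which involves only finitely many entries, as the wave functions of [7] do, is determined by its values on this subgroup. Such functions lose no information when covariance is imposed.
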